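\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Torsors and Stable Rationality]{Torsors and the Stable Rationality of Twisted Hyperplane Sections of $(\bbP^1)^4$}
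\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stable rationality for forms of Picard rank one of a smooth hyperplane section of $(\bbP^1)^4$. Kuznetsov and Prokhorov found stably irrational examples over rational function fields, for Galois groups containing the Klein four-group. We prove that such a threefold is stably irrational whenever its genus one curve of lines has even order as a torsor. This criterion applies over every field of characteristic zero and to every Galois group. By twisting one symmetric equation, we obtain explicit stably irrational examples with a rational point for every quartic extension of every number field, including cyclic extensions. All of their Brauer classes are constant. The proof uses no degeneration: it rests on a general constraint that a decomposition of the diagonal places on torsors of one-cycles. We do not decide the case of odd order.
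\end{abstract}

\maketitle

\section{Introduction}

Torsors under intermediate Jacobians have become a standard way to prove that a geometrically rational threefold is not rational over its field of definition. The usual argument depends on the fact that a birational map of threefolds blows up only points and curves, and this fact is lost after multiplying by a projective space. One is led to ask:

\begin{question}
When can these torsors obstruct stable rationality?
\end{question}

Surfaces show that some care is needed. The Galois action on the geometric Picard group obstructs stable rationality \cite{Manin}, but there are surfaces that are stably rational without being rational \cite{BCSS}.

In dimension three, the torsor obstruction to rationality is due to Hassett and Tschinkel \cite{HT} and to Benoist and Wittenberg \cite{BW}. Kuznetsov and Prokhorov studied the rationality of geometrically rational Fano threefolds of Picard rank one \cite{KP1,KP2}, and one family remained undecided. It consists of the forms of a smooth divisor of multidegree $(1,1,1,1)$ in $(\bbP^1)^4$ for which the Galois group permutes the four factors through a transitive subgroup $G\subset S_4$. They conjectured that these threefolds are never rational. Katzarkov, Kontsevich, Pantev, and Yu have since deduced this irrationality from their theory of atoms \cite{KKPY}, by an argument that does not address stable rationality.

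Less is known in the stable setting. When $G$ contains the Klein four-group, Kuznetsov and Prokhorov construct stably irrational examples with a rational point over fields of the form $k(t)$, by degenerating to a toric variety \cite{KP2}. This excludes the cyclic group of order four, and it gives no examples over number fields. Related degenerations for finite group actions on nodal cubic threefolds appear in \cite{CTZ}.

Our first result is a criterion that can be checked on a given threefold. Let $L/k$ be the quartic extension determined by the Galois action on the four factors. The lines on the threefold are parametrized by a curve $C$ of genus one over $L$.

\begin{theoremintro}\label{thm:criterion}
Let $X$ be a threefold of type $(1,1,1,1)$ and Picard rank one over a field $k$ of characteristic zero. Suppose that $C$ has no point over any extension of $L$ of odd degree. Then $X$ is neither stably rational nor retract rational over $k$, and every dominant rational map $\bbP^3_k\dashrightarrow X$ has even degree.
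\end{theoremintro}

The hypothesis says that $C$ has even order as a torsor under its Jacobian. It is compatible with the existence of rational points on $X$, for every possible $G$.

\begin{theoremintro}\label{thm:examples}
Let $L/k$ be a quartic extension of fields of characteristic zero. Suppose that $k$ has a discrete valuation that is unramified in the Galois closure of $L$. Then there is a threefold of type $(1,1,1,1)$ over $k$, with associated field $L$, that has a $k$-point and is not retract rational.
\end{theoremintro}

Such a valuation exists whenever $k$ is a number field or the function field of a variety of positive dimension. Theorem~\ref{thm:examples} therefore settles the existence of stably irrational members with a rational point both in the cyclic case and over all number fields. For totally real fields, a single equation suffices. For $x\in L$, let $e_r(x)$ denote the $r$-th elementary symmetric function of the four conjugates of $x$.

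\begin{theoremintro}\label{thm:real}
Let $L$ be a totally real quartic number field. The closure in $R_{L/\Q}\bbP^1$ of the hypersurface
\[
e_3(x)-e_1(x)+1=0
\]
is a smooth, geometrically rational Fano threefold that has a $\Q$-point and is not retract rational over $\Q$.
\end{theoremintro}

The geometric Picard group of each of these threefolds is a permutation module. Hence $\Br(K)\to\Br(X_K)$ is surjective for every extension $K/k$, and the Brauer group gives no obstruction.

These results fall short of a full classification. We do not determine stable rationality when $C$ has a point of odd degree over $L$.

In Section~\ref{sec:torsors}, we prove the general constraint behind Theorem~\ref{thm:criterion}. Letting a decomposition of the diagonal act on Chow groups is the method of Bloch and Srinivas \cite{BS}, and its use with intermediate Jacobians to study stable rationality is due to Voisin \cite{Voisin}. Endomorphisms of an elliptic curve also play a role in the work of Colliot-Th\'el\`ene and Pirutka on universal $\CH_0$-triviality of real threefolds \cite{CTP2}. We recall as well an announcement by Wittenberg of stable irrationality results for certain intersections of two quadrics without lines. We have not been able to consult that work, and its method may be related to ours.

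In Section~\ref{sec:cycles}, we describe the one-cycles on a threefold of type $(1,1,1,1)$. Section~\ref{sec:proofs} contains the proofs of the three theorems.

\section{Background}

Throughout, $k$ is a field of characteristic zero, $\kb$ is an algebraic closure, and $\Gamma=\operatorname{Gal}(\kb/k)$. We write $\Xb=X\times_k\kb$. Our conventions for Chow groups and correspondences are those of \cite{Fulton}.

\subsection{Decompositions of the diagonal}

Let $X$ be a smooth, projective, geometrically integral $k$-variety of dimension $n\geq 2$.

\begin{definition}
A \emph{decomposition of the diagonal of level $m\geq 1$} is an equality
\[
m[\Delta_X]=[X\times z]+Z\quad\text{in }\CH_n(X\times X),
\]
where $z$ is a zero-cycle on $X$ and $Z$ is supported on $D\times X$ for a proper closed subset $D\subset X$.
\end{definition}

Such a decomposition persists under field extension. We use the following standard facts.

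\begin{proposition}\label{prop:diagonal}
If $X$ is retract rational, in particular if it is stably rational, then it has a decomposition of the diagonal of level $1$. If there is a dominant rational map $\bbP^n_k\dashrightarrow X$ of degree $m$, then it has one of level $m$.
\end{proposition}

\begin{proof}
The first assertion is in \cite[\S1]{CTP1}. For the second, resolve the map to a morphism $g\colon Y\to X$ with $Y$ smooth, projective, and rational. For every extension $K/k$, the degree-zero part of $\CH_0(Y_K)$ vanishes. Since $g_*g^*=m$, the degree-zero part of $\CH_0(X_K)$ is killed by $m$. Apply this with $K=k(X)$ to the difference of the generic point and a $k$-point, and use the localization sequence.
\end{proof}

\subsection{Threefolds of type $(1,1,1,1)$}\label{subsec:threefolds}

\begin{definition}
A projective $k$-variety $X$ is a \emph{threefold of type $(1,1,1,1)$} if $\Xb$ is isomorphic to a smooth divisor of multidegree $(1,1,1,1)$ in $(\bbP^1)^4$.
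\end{definition}

Let $(u_i:v_i)$ be coordinates on the $i$-th factor. For a fixed $i$, write the equation of such a divisor as $u_iF+v_iF'=0$, and set
\[
C_i=\{F=F'=0\}\subset(\bbP^1)^3.
\]

\begin{lemma}\label{lem:blowup}
The divisor is smooth if and only if $C_i$ is a smooth curve. In that case it is the blowup of $(\bbP^1)^3$ along $C_i$, and $C_i$ is connected of genus one.
\end{lemma}

\begin{proof}
A point $((u_i:v_i),y)$ is singular on the divisor exactly when $y\in C_i$ and $u_i\,dF+v_i\,dF'$ vanishes at $y$. This proves the first assertion. The equation is then that of the blowup of a complete intersection. The curve is connected because it is an intersection of two ample divisors, and its canonical bundle is trivial by adjunction.
\end{proof}

By the Lefschetz theorem, $\Pic(\Xb)$ is freely generated by the pullbacks $H_1,\dots,H_4$ of $\mathcal O(1)$. A \emph{line of type $i$} is an integral curve whose intersection number with $H_j$ is $\delta_{ij}$. These are exactly the fibers $\ell_c$ of the $i$-th blowup over the points $c\in C_i$. Lines of all four types exist, so the $H_i$ span the nef cone, and $\Gamma$ permutes them.

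We thus obtain an action of $\Gamma$ on $\Omega=\{1,2,3,4\}$. The Picard rank of $X$ is the number of orbits. When this number is one, the stabilizer $\Gamma_L$ of the index $1$ defines a quartic extension $L/k$.

The normal bundle of a line is $\mathcal O\oplus\mathcal O(-1)$. Hence the Hilbert scheme of lines on $X$ is a smooth curve, which becomes $\coprod_i C_i$ over $\kb$. In Picard rank one, it is therefore a geometrically connected curve $C$ over $L$ with $C\times_L\kb=C_1$.

\section{Torsors of one-cycles}\label{sec:torsors}

In this section, $X$ is any smooth, projective, geometrically integral variety of dimension $n\geq2$. We use a decomposition of the diagonal to write a multiple of the identity on one-cycles as a sum of Galois traces (Lemma~\ref{lem:traces}). We then identify the traces that act trivially on torsors (Theorem~\ref{thm:obstruction}).

Put $A=\CH_1(\Xb)$, let $A^0\subset A$ be the subgroup of algebraically trivial classes, and consider the exact sequence of discrete $\Gamma$-modules
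\begin{equation}\label{eq:sequence}
0\to A^0\to A\to N\to0.
\end{equation}
For each open subgroup $\Lambda\subset\Gamma$, it has a connecting map
\[
\delta\colon N^\Lambda\to H^1(\Lambda,A^0).
\]

Correspondences in $\CH_n(\Xb\times\Xb)$ act on the sequence \eqref{eq:sequence}. Let $R$ be the ring of endomorphisms of $A^0$ that they induce. The group $\Gamma$ acts on $R$ by the ring automorphisms $\varphi\mapsto\sigma\varphi\sigma^{-1}$. For an open subgroup $\Gamma'$ and $\varphi\in R^{\Gamma'}$, set
\[
\Tr_{\Gamma/\Gamma'}(\varphi)=\sum_{\sigma\in\Gamma/\Gamma'}\sigma\varphi\sigma^{-1}\in R^\Gamma.
\]

\begin{definition}
An open subgroup $\Gamma'\subset\Gamma$ is \emph{unobstructed} if $A^{\Gamma'}\to N^{\Gamma'}$ is surjective, and \emph{obstructed} otherwise. Let $I\subset R^\Gamma$ be the sum of the subgroups $\Tr_{\Gamma/\Gamma'}(R^{\Gamma'})$ over all obstructed $\Gamma'$.
\end{definition}

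\begin{lemma}\label{lem:traces}
Suppose that $X$ has a decomposition of the diagonal of level $m$. Then $m\cdot\id_A$ is a finite sum of endomorphisms of the form
\[
\CH_1(\Xb)\xrightarrow{\ f^*\ }\CH_0(\overline S)\xrightarrow{\ W_*\ }\CH_1(\Xb),
\]
where $S$ is a smooth, projective, integral $k$-variety of dimension $n-1$, the map $f\colon S\to X$ is a $k$-morphism, and $W\in\CH_n(S\times X)$.
\end{lemma}

\begin{proof}
The correspondence $X\times z$ acts by zero on one-cycles. Let $Z_0$ be an integral component of $Z$, and let $V\subsetneq X$ be its image under the first projection. Choose a projective resolution $S\to V$, and let $f$ be the resulting map to $X$. Since $Z_0$ dominates $V$, it has a strict transform $W_0\subset S\times X$ with $(f\times\id)_*[W_0]=[Z_0]$. The projection formula gives
\[
(Z_0)_*=(W_0)_*\circ f^*.
\]
The map $f^*$ sends $A$ to $\CH^{n-1}(\overline S)$, which is zero unless $\dim S=n-1$. Sum over the remaining components, absorbing their multiplicities into the cycles $W$.
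\end{proof}

\begin{theorem}\label{thm:obstruction}
Suppose that $X$ has a decomposition of the diagonal of level $m$. Then there is an element $\psi\in I$ such that
\[
m\,\delta(\ell)=\psi\,\delta(\ell)\quad\text{in }H^1(\Lambda,A^0)
\]
for every open subgroup $\Lambda\subset\Gamma$ and every $\ell\in N^\Lambda$.
\end{theorem}

\begin{proof}
Consider one summand $\varphi=W_*f^*$ from Lemma~\ref{lem:traces}. It is a $\Gamma$-equivariant endomorphism of \eqref{eq:sequence}, so
\begin{equation}\label{eq:natural}
\varphi\,\delta(\ell)=\delta(\varphi\,\ell).
\end{equation}
Write $\varphi=\sum_T\varphi_T$, where $T$ runs over the connected components of $\overline S$ and $\varphi_T$ is the part factoring through $\CH_0(T)$. The group $\Gamma$ permutes these components transitively, and $\sigma\varphi_T\sigma^{-1}=\varphi_{\sigma T}$.

For $\ell\in N$, let $d_T(\ell)$ be the degree on $T$ of the pullback of a representative of $\ell$. This is well defined, since pullback preserves algebraic equivalence. All closed points $t\in T$ are algebraically equivalent, so the class $e_T\in N$ of $W_*[t]$ does not depend on $t$. On $N$ we then have
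\[
\varphi_T(\ell)=d_T(\ell)\,e_T,\qquad
d_{\sigma T}(\sigma\ell)=d_T(\ell),\qquad
e_{\sigma T}=\sigma e_T.
\]
Fix a component $T_0$, and let $\Gamma'$ be its stabilizer.

Suppose first that $\Gamma'$ is unobstructed. Lift $e_{T_0}\in N^{\Gamma'}$ to $\tilde e_{T_0}\in A^{\Gamma'}$. The formula $\tilde e_{\sigma T_0}=\sigma\tilde e_{T_0}$ then defines lifts of all the $e_T$. For $\ell\in N^\Lambda$, the element
\[
\sum_T d_T(\ell)\,\tilde e_T\in A
\]
is a lift of $\varphi(\ell)$. It is $\Lambda$-invariant because $d_{\sigma T}(\ell)=d_T(\ell)$ for $\sigma\in\Lambda$. By \eqref{eq:natural}, we obtain $\varphi\,\delta(\ell)=0$.

Suppose instead that $\Gamma'$ is obstructed. Then
\[
\varphi|_{A^0}=\Tr_{\Gamma/\Gamma'}\bigl(\varphi_{T_0}|_{A^0}\bigr)\in I.
\]
The theorem follows by taking $\psi$ to be the sum of the terms of this second kind.
\end{proof}

\section{One-cycles on threefolds of type $(1,1,1,1)$}\label{sec:cycles}

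In this section, $X$ is a threefold of type $(1,1,1,1)$ and Picard rank one. We compute the ingredients of Theorem~\ref{thm:obstruction}. The main point is that, when $\Gamma$ acts on $\Omega$ through a $2$-group, obstructed subgroups have index divisible by four, while $\Gamma$ acts on $R$ through a group of order at most two.

\subsection{The Chow group and its endomorphisms}

\begin{lemma}\label{lem:chow}
The following statements hold.
\begin{enumerate}
\item Intersection with $H_1,\dots,H_4$ identifies $N$ with the permutation module $\Z^\Omega$. Its basis $\ell_1,\dots,\ell_4$ consists of the classes of lines.
\item The map $c\mapsto[\ell_c]$ induces a $\Gamma_L$-equivariant isomorphism $\Pic^0(C_1)\cong A^0$. Under it, $\delta(\ell_1)\in H^1(\Gamma_L,A^0)$ is the class of the torsor $C$.
\item The ring $R$ has at most two automorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\colon E\to\Xb$ be the exceptional divisor of the first blowup, and let $p\colon E\to C_1$ be its ruling. The blowup formula \cite[\S6.7]{Fulton} gives
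\[
A\cong\CH_1\bigl((\bbP^1)^3\bigr)\oplus\CH_0(C_1).
\]
The second summand is embedded by $j_*p^*$, and $-p_*j^*$ is a left inverse of this embedding.

The first summand is detected by intersection with $H_2,H_3,H_4$. These three intersection numbers vanish on the second summand, where intersection with $H_1$ is the degree. The classes orthogonal to all the $H_i$ therefore form the subgroup $\Pic^0(C_1)$. This subgroup consists of algebraically trivial classes, so it equals $A^0$. Since lines of every type exist, (1) follows.

The map $c\mapsto[\ell_c]$ commutes with $\Gamma_L$. For $c\in C(\kb)$, the class $\delta(\ell_1)$ is represented by the cocycle
\[
\sigma\mapsto[\ell_{\sigma c}]-[\ell_c].
\]
This is the image of the cocycle $\sigma\mapsto[\sigma c]-[c]$ defining the torsor $C$, which proves (2).

Both $j_*p^*$ and $-p_*j^*$ are induced by correspondences. Every element of $R$ is therefore induced by a correspondence on $C_1\times C_1$, and so is an endomorphism of the elliptic curve $\Pic^0(C_1)$. In characteristic zero, it follows that $R$ is either $\Z$ or an order in an imaginary quadratic field. This proves (3).
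\end{proof}

\subsection{Invariant lifts}

For $\{i,j,r,s\}=\Omega$, set
\[
q_{ij}=H_r\cdot H_s\in A.
\]
We have $H_i^2=0$, and the product of any three distinct $H_i$ has degree one. Thus $q_{ij}$ lifts $\ell_i+\ell_j$. The group $\Gamma$ permutes the $q_{ij}$ as it permutes the unordered pairs $\{i,j\}$.

\begin{proposition}\label{prop:two}
Suppose that $\Gamma$ acts on $\Omega$ through a transitive $2$-group. Then $2\,\delta(\ell_1)=0$ and $I\subset 2R^\Gamma$.
\end{proposition}

\begin{proof}
A Sylow $2$-subgroup of $S_4$ is the stabilizer of a partition into two pairs. After renumbering the indices $2,3,4$, we may assume that $\Gamma$ preserves the partition $\{1,2\}\sqcup\{3,4\}$. Then $\Gamma_L$ fixes $1$ and preserves $\{3,4\}$. Hence
\[
q_{13}+q_{14}-q_{34}
\]
is a $\Gamma_L$-invariant lift of $2\ell_1$, and $2\,\delta(\ell_1)=0$.

Let $\Gamma'\subset\Gamma$ be an open subgroup with no fixed point on $\Omega$. Its orbits have size two or four, and their sums generate $N^{\Gamma'}$. An orbit $\{i,j\}$ has the invariant lift $q_{ij}$. The orbit $\Omega$ has the invariant lift $q_{12}+q_{34}$. Thus $\Gamma'$ is unobstructed.

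An obstructed subgroup $\Gamma'$ must therefore fix an index. Since $\Gamma$ is transitive, $[\Gamma:\Gamma']$ is divisible by four. Let $\varphi\in R^{\Gamma'}$. By Lemma~\ref{lem:chow}(3), its $\Gamma$-orbit $O$ has one or two elements. In the expression
\[
\Tr_{\Gamma/\Gamma'}(\varphi)=\frac{[\Gamma:\Gamma']}{|O|}\sum_{\varphi'\in O}\varphi',
\]
the coefficient is even and the sum lies in $R^\Gamma$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Proposition~\ref{prop:diagonal}, it suffices to assume that $X$ has a decomposition of the diagonal of odd level $m$ and to produce a point of odd degree on $C$.

Let $G\subset S_4$ be the image of $\Gamma$, and let $k'/k$ be the extension defined by a Sylow $2$-subgroup of $G$. Its degree is one or three. Hence $L'=L\otimes_kk'$ is a field of odd degree over $L$, and $X_{k'}$ still has Picard rank one. Replacing $k$ by $k'$, we may assume that $G$ is a $2$-group. It now suffices to prove that $C(L)\neq\emptyset$.

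Put $\gamma=\delta(\ell_1)\in H^1(\Gamma_L,A^0)$. By Theorem~\ref{thm:obstruction} and Proposition~\ref{prop:two}, there is an element $\psi'\in R^\Gamma$ with
\[
m\gamma=2\psi'\gamma=\psi'(2\gamma)=0.
\]
Since $m$ is odd and $2\gamma=0$, we get $\gamma=0$. By Lemma~\ref{lem:chow}(2), the curve $C$ has an $L$-point.
\end{proof}

\begin{remark}
The proof shows that a retract rational $X$ contains a line defined over a field of degree $4$ or $12$. If $G$ is a $2$-group, the line can be defined over $L$ itself.
\end{remark}

\subsection{Twisting a symmetric equation}

Let $E_r$ be the multihomogenization of the $r$-th elementary symmetric polynomial in the four variables $x_i=u_i/v_i$. Let $S_r$ be the analogous form in the first three variables. For $a,b\in k$, define
\[
X_{a,b}=\{E_3-aE_1+bE_0=0\}\subset(\bbP^1)^4.
\]
The defining form equals
\[
u_4(S_2-aS_0)+v_4(S_3-aS_1+bS_0).
\]
By symmetry, each of the four curves of lines is isomorphic to
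\[
C_{a,b}=\{S_2=aS_0,\ \ S_3-aS_1=-bS_0\}\subset(\bbP^1)^3.
\]

\begin{lemma}\label{lem:smooth}
If $b\neq0$ and $27b^2\neq64a^3$, then $X_{a,b}$ is smooth.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:blowup}, it suffices to show that $C_{a,b}$ is a smooth curve. We work over $\kb$. Consider the quotient map $(\bbP^1)^3\to\bbP^3$ that sends a point to the cubic
\[
\prod_{i=1}^3(v_it-u_i)=S_0t^3-S_1t^2+S_2t-S_3.
\]
The scheme $C_{a,b}$ is the preimage of the pencil spanned by $t^3+at+b$ and $t^2+a$. Since $b\neq0$, this pencil has no base point and defines a map $\bbP^1\to\bbP^1$ of degree three. Its ramification divisor is cut out by the Wronskian
\[
g(t)=(t^2+a)^2-2bt.
\]
At a multiple root of $g$ we would have $b=2t(t^2+a)$, so $t^2+a\neq0$. The equation $g(t)=0$ would then give $a=3t^2$ and $b=8t^3$, contradicting $27b^2\neq64a^3$.

The map therefore has four simple ramification points. They lie in distinct fibers, since the degree is three. The pencil thus meets the quartic discriminant surface in four distinct points, and so meets it transversally. Each of these points is a cubic with one double root and one simple root. Near a point above such a cubic, the quotient map is \'etale locally a double cover branched along the discriminant. Away from the discriminant it is \'etale. The preimage of the pencil is therefore a smooth curve.
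\end{proof}

\begin{lemma}\label{lem:nopoints}
Let $K/k$ be a field extension. Then $C_{a,b}(K)=\emptyset$ in each of the following cases:
\begin{enumerate}
\item $K$ has a valuation $w$ with value group $\Z$ such that $w(a)$ is odd and $2w(b)>3w(a)$;
\item $K$ embeds in $\mathbb R$ and $a=b=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
\prod_{i=1}^3\bigl(u_i+v_i\sqrt{-a}\bigr)=(S_3-aS_1)+\sqrt{-a}\,(S_2-aS_0).
\]
Multiplying by the conjugate identity shows that every point of $C_{a,b}$ satisfies
\begin{equation}\label{eq:norm}
\prod_{i=1}^3(u_i^2+av_i^2)=b^2(v_1v_2v_3)^2.
\end{equation}
In both cases $-a$ is not a square in $K$. At a $K$-point the left side is therefore nonzero, and we may scale so that every $v_i=1$.

In case (1), the valuations of $u_i^2$ and $a$ differ, so $w(u_i^2+a)\leq w(a)$. Then \eqref{eq:norm} gives $2w(b)\leq3w(a)$, a contradiction.

In case (2), equation \eqref{eq:norm} forces every $u_i=0$. Then $S_2=0$ and $S_0=1$, contradicting $S_2=S_0$.
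\end{proof}

Now let $L/k$ be a quartic extension with Galois closure $\widetilde L$, and let $U$ be the $S_4$-torsor of orderings of the four embeddings of $L$ in $\kb$. The group $S_4$ acts on $X_{a,b}$ by permuting the factors, so we may form the twist
\[
X^L_{a,b}=(U\times X_{a,b})/S_4\subset R_{L/k}\bbP^1.
\]
Assume the conditions of Lemma~\ref{lem:smooth}. Then $X^L_{a,b}$ is a threefold of type $(1,1,1,1)$ and Picard rank one, with associated field $L$. It is the closure of the hypersurface $e_3(x)-ae_1(x)+b=0$.

The point $v_1=v_2=v_3=v_4=0$ lies on $X_{a,b}$ and is fixed by $S_4$, so it gives a $k$-point of the twist. Since $\widetilde L$ splits $U$, the curve of lines $C$ of the twist becomes isomorphic to $C_{a,b}$ over $\widetilde L$.

\begin{lemma}\label{lem:reduction}
If $C_{a,b}$ has no point over any extension of $\widetilde L$ of odd degree, then $X^L_{a,b}$ is not retract rational.
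\end{lemma}

\begin{proof}
Suppose that $C$ has a point over an extension $M/L$ of odd degree. Some field factor of $M\otimes_L\widetilde L$ has odd degree over $\widetilde L$, and $C_{a,b}$ has a point over that factor. This is excluded, so Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Let $a$ be a uniformizer for the given valuation. Choose $b\in\{a^2,a^3\}$ with $27b^2\neq64a^3$, which is possible because $a^4\neq a^6$. Then $X^L_{a,b}$ is smooth and has a $k$-point.

Extend the valuation to $\widetilde L$. The element $a$ remains a uniformizer. Let $K/\widetilde L$ have odd degree. Since this extension is separable, the fundamental equality $\sum e_if_i=[K:\widetilde L]$ holds, so the valuation has an extension to $K$ with odd ramification index. After normalization, this extension satisfies the conditions of Lemma~\ref{lem:nopoints}(1). Hence $C_{a,b}(K)=\emptyset$, and Lemma~\ref{lem:reduction} completes the proof.
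\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The variety in question is $X^L_{1,1}$. It is smooth by Lemma~\ref{lem:smooth}, geometrically rational by Lemma~\ref{lem:blowup}, and Fano by adjunction. We have seen that it has a $\Q$-point. The field $\widetilde L$ is totally real, so each of its extensions of odd degree has a real embedding. Apply Lemma~\ref{lem:nopoints}(2) and Lemma~\ref{lem:reduction}.
\end{proof}

\begin{remark}
For a cyclic example, take $k=\Q$ and $L=\Q(\zeta_5)$. The prime $2$ is unramified in $L$. By the proof of Theorem~\ref{thm:examples}, the cubic threefold
\[
e_3(x)-2e_1(x)+4=0
\]
is not stably rational over $\Q$.
\end{remark}

Over a finite field every curve of genus one has a rational point, so the obstruction used here has no counterpart. We end with the corresponding test case.

\begin{question}
Can a threefold of type $(1,1,1,1)$ and Picard rank one over a finite field be stably rational?
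\end{question}

\end{document}
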